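\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Elementary principal spectral theory]{Elementary principal spectral theory for time-periodic cooperative systems with nonlocal dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Wu, Li, Sun and Vo on the existence of the principal eigenvalue for time-periodic cooperative systems with coupled nonlocal dispersal. We first locate the principal spectrum point by the first derivative test. A finite determinant then shows that this point is a pole of the resolvent, and the leading coefficient at the pole is a positive eigenfunction. The proof needs neither the perturbation theory of resolvent positive operators nor any Krein--Rutman theorem. Finally, we deduce their nonintegrability criterion, smooth approximation theorem and variational characterization under the original hypotheses.
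\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the principal eigenvalue of the operator
\begin{equation*}
\cL[\varphi](x,t)=-\tau\varphi_t(x,t)+D(x,t)\cP[\varphi](x,t)+A(x,t)\varphi(x,t),\quad (x,t)\in\bar\Omega\times\R,
\end{equation*}
acting on functions $\varphi=(\varphi_1,\dots,\varphi_l)^T$ of period $1$ in $t$. In this formula $\tau>0$, $\Omega$ is a bounded domain in $\R^N$, $D=(d_{ij})$ and $A=(a_{ij})$ are $l\times l$ matrices, and $\cP[\varphi]$ has the components
\begin{equation*}
\cP_i[\varphi_i](x,t)=\int_\Omega k_i(x,y,t)\varphi_i(y,t)\,dy .
\end{equation*}
Our standing hypotheses are those of Wu, Li, Sun and Vo \cite{WLSV}.
\begin{itemize}[leftmargin=1.1cm]
\item[(H1)] $D$ is continuous on $\bar\Omega\times\R$ and $1$-periodic in $t$, with $d_{ij}\ge0$ and $d_{ii}>0$.
\item[(H2)] $A$ is continuous on $\bar\Omega\times\R$ and $1$-periodic in $t$, with $a_{ij}\ge0$ for $i\ne j$.
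\item[(H3)] Each $k_i$ is continuous and $1$-periodic in $t$, with $k_i\ge0$ and $k_i(x,x,t)>0$.
\end{itemize}

\subsection{Background and main contributions}

The resolvent of $\cL$ is not compact, and a principal eigenvalue can fail to exist even for scalar autonomous operators; see Coville \cite{Co}. In the time-periodic setting, existence has usually been derived from an abstract theorem on positive operators. Rawal and Shen \cite{RS} and Bao and Shen \cite{BS} build on B\"urger's perturbation theory \cite{Bu}. Liang, Zhang and Zhao \cite{LZZ} use a generalized Krein--Rutman theorem. Feng, Li, Ruan and Xin \cite{FLRX} use Thieme's theory of resolvent positive operators \cite{Th1,Th2}.

For nondiagonal $D$, the autonomous problem was treated by Su, Wang and Zhang \cite{SWZ} and the periodic problem in \cite[Theorem 1.3]{WLSV}. The proof in \cite{WLSV} obtains the eigenfunction from Thieme's perturbation theorems. To apply them, it uses the evolution family of $\cL$, a spectral mapping theorem, and results of \cite{FLRX,SWZ}. The shortest other route we know is that of Wang and Zhang \cite[Section 2]{WZ1}, written for constant diagonal $D$. They determine the essential spectrum of the period map, identify the spectral bound of $\cL$ with the growth rate of that map, and invoke Nussbaum's Krein--Rutman theorem \cite{Nu}. Both papers use an adjoint problem for the converse statement.

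The theorems below are those of \cite{WLSV}, with the same numbers. Our contribution lies in their proofs.

\textbf{(i)} We prove the existence theorem, Theorem \ref{T:main}, by working with $\cL$ directly. No evolution family on a function space, essential spectrum or adjoint operator appears, and no theorem on positive operators in infinite dimensions is quoted. The tools are the first derivative test, the Neumann series, Cramer's rule, and textbook facts about matrices, linear ordinary differential equations and holomorphic functions.

\textbf{(ii)} The same tools give Theorems \ref{T:int}--\ref{T:var}, with reducible systems allowed wherever \cite{WLSV} allows them. We do not revisit the asymptotic analysis and the applications that \cite{WLSV} builds on these results.

The individual devices have earlier sources. Inequality \eqref{E:touch} is the positive minimum principle of \cite{ACK}, and Lemma \ref{L:bound} is a special case of known facts about positive semigroups on spaces of continuous functions \cite[Part B]{Na}. Touching arguments were applied to autonomous nonlocal eigenvalue problems by Li, Coville and Wang \cite{LCW}. The finite-rank reduction is the one behind the analytic Fredholm theorem \cite[Theorem VI.14]{ReS} and the Weinstein--Aronszajn determinant \cite[Section IV.6]{Kato}. Reading a positive eigenvector off a pole is classical; see Karlin \cite{Kar}. The substitution in Step 2 and the sliding argument in Step 3 of our main proof also occur in \cite{WLSV}. The sources of the ideas used for Theorems \ref{T:int} and \ref{T:approx} are given with their proofs.

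\subsection{Notations and basic definitions}

\begin{itemize}[leftmargin=0.8cm]
\item $\cX$ is the space of continuous maps $u:\bar\Omega\times\R\to\R^l$ of period $1$ in $t$, with norm $\|u\|=\max_{i,x,t}|u_i(x,t)|$, and $\cX_1=\{u\in\cX: u_t\in\cX\}$.
\item Inequalities between vectors or matrices hold entrywise and at every point, and $u\gg0$ means that all entries are everywhere positive. The superscripts $+$ and $++$ on $\cX$ or $\cX_1$ select the functions with $u\ge0$ and $u\gg0$. An operator is positive if it preserves $\cX^+$. We put $\one=(1,\dots,1)^T$.
\item $\cM=D\cP$ and $\cN=-\tau\partial_t+A$, so that $\cL=\cM+\cN$. The operators $\cL$ and $\cN$, with domain $\cX_1$, are closed in $\cX$.
\item The spectrum $\sigma(T)$ and the resolvent set $\rho(T)$ refer to the complexification. We write $s(T)=\sup\{\re z:z\in\sigma(T)\}$, and $r(\cdot)$ is the spectral radius of a matrix.
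\end{itemize}

\begin{definition}
The number $s(\cL)$ is the \emph{principal spectrum point} of $\cL$. It is the \emph{principal eigenvalue} if it is isolated in $\sigma(\cL)$ and has an eigenfunction in $\cX^+\setminus\{0\}$.
\end{definition}

\begin{definition}
The \emph{generalized principal eigenvalues} of $T\in\{\cL,\cN\}$ are
\begin{align*}
\lambda_p(T)&=\sup\{\mu\in\R: T\varphi\ge\mu\varphi\text{ for some }\varphi\in\cX_1^{++}\},\\
\lambda_p'(T)&=\inf\{\mu\in\R: T\varphi\le\mu\varphi\text{ for some }\varphi\in\cX_1^{++}\}.
\end{align*}
\end{definition}

For real $\lambda$, let $\Phi_\lambda(x;t,\xi)$ be the transition matrix of $\tau v'=(A(x,t)-\lambda)v$, and put $Q_\lambda(x)=\Phi_\lambda(x;1,0)$. If $a_{ii}-\lambda\ge-\tau\kappa$ for all $i$, Picard iteration for $e^{\kappa(t-\xi)}\Phi_\lambda$ gives
\begin{equation}\label{E:Phi}
\Phi_\lambda(x;t,\xi)\ge e^{-\kappa(t-\xi)}I\quad\text{for }t\ge\xi .
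\end{equation}
Define $\lambda_A(x)=\tau\ln r(Q_0(x))$, so that
\begin{equation}\label{E:rQ}
r(Q_\lambda(x))=e^{(\lambda_A(x)-\lambda)/\tau}.
\end{equation}
The spectral radius of a nonnegative matrix is an eigenvalue with a nonnegative eigenvector. Hence $\lambda_A(x)$ is the principal eigenvalue of the $1$-periodic problem $-\tau v'+A(x,t)v=\lambda v$, as in \cite{WLSV}. Since $r(\cdot)$ is continuous on matrices, $\lambda_A\in C(\bar\Omega)$ depends continuously on $A$ in the uniform norm. Also $\lambda_{A+\beta I}=\lambda_A+\beta$ for $\beta\in C(\bar\Omega)$.

\subsection{Main results}

A matrix $(c_{ij})$ is irreducible if every nonempty proper subset $\mathbb I$ of $\{1,\dots,l\}$ admits $i\in\mathbb I$ and $j\notin\mathbb I$ with $c_{ij}\neq0$. Strict positivity of the eigenfunction will follow from the next hypothesis.
\begin{itemize}[leftmargin=1.1cm]
\item[$(\tilde{\mathrm H}2)$] In addition to (H2), one of $D$ and $A$ is irreducible at every $(x,t)$.
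\end{itemize}

\begin{theorem}[\textbf{Existence of the principal eigenvalue}]\label{T:main}
Under {\rm(H1)--(H3)}, each of the following conditions implies that $s(\cL)$ is the principal eigenvalue of $\cL$.
\begin{itemize}[leftmargin=0.9cm]
\item[\rm(i)] $s(\cL)>s(\cN)$.
\item[\rm(ii)] $\cM(\alpha-\cN)^{-1}\phi\ge\phi$ for some $\alpha>\max_{\bar\Omega}\lambda_A$ and some $\phi\in\cX^+\setminus\{0\}$.
\end{itemize}
If $(\tilde{\mathrm H}2)$ holds as well, this eigenvalue is algebraically simple and has an eigenfunction in $\cX^{++}$. In the other direction, under {\rm(H1)--(H3)}, an eigenvalue $\lambda$ of $\cL$ with an eigenfunction in $\cX^{++}$ must equal $s(\cL)$, and its existence implies both {\rm(i)} and {\rm(ii)}.
\end{theorem}

In the following criterion we use the convention $1/0=+\infty$.

\begin{theorem}\label{T:int}
Let {\rm(H1)--(H3)} hold. If $(\max_{\bar\Omega}\lambda_A-\lambda_A)^{-1}\notin L^1(\Omega_0)$ for some measurable $\Omega_0\subset\Omega$, then $s(\cL)>s(\cN)$, and so $s(\cL)$ is the principal eigenvalue.
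\end{theorem}

When $A$ varies, we denote the operator by $\cL(A)$.

\begin{theorem}[\textbf{Approximating the principal spectrum point}]\label{T:approx}
Let {\rm(H1)--(H3)} hold. There are $A^k_\pm\in C^\infty(\bar\Omega\times\R,\R^{l\times l})$ satisfying {\rm(H2)}, with $A^k_-\le A\le A^k_+$ and $A^k_\pm\to A$ uniformly, such that each $\cL(A^k_\pm)$ has a principal eigenvalue and
\begin{equation*}
s(\cL(A^k_-))\le s(\cL(A))\le s(\cL(A^k_+)),\qquad \lim_{k\to\infty}s(\cL(A^k_\pm))=s(\cL(A)).
\end{equation*}
\end{theorem}

\begin{theorem}\label{T:var}
Under {\rm(H1)}, $(\tilde{\mathrm H}2)$ and {\rm(H3)}, one has $s(\cL)=\lambda_p(\cL)=\lambda_p'(\cL)$.
\end{theorem}

\section{Principal spectral theory}

\subsection{The existence of the principal eigenvalue}

Suppose that $w\in\cX_1^+$ and $w_i(p)=0$ at a point $p=(x,t)$. Then $\partial_tw_i(p)=0$, and therefore
\begin{equation}\label{E:touch}
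(\cL w)_i(p)=\sum_{j}d_{ij}(p)\cP_j[w_j](p)+\sum_{j\ne i}a_{ij}(p)w_j(p)\ge0,
\end{equation}
each term being nonnegative. The same is true for $\cN$, without the first sum. Thus, for $T\in\{\cL,\cN\}$ and $\lambda\in\R$,
\begin{equation}\label{E:strict}
w\in\cX_1^+\ \text{ and }\ (\lambda-T)w\gg0\quad\Longrightarrow\quad w\gg0 .
\end{equation}

\begin{lemma}\label{L:bound}
Let $T\in\{\cL,\cN\}$. Then $s(T)=\lambda_p'(T)\in\sigma(T)$. For $\lambda>s(T)$ the operator $(\lambda-T)^{-1}$ is positive, and $\|(\lambda-T)^{-1}\one\|\ge(\lambda-s(T))^{-1}$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cX_1^{++}$ and $T\varphi\le\mu\varphi$. Such pairs exist, for instance $\varphi=\one$ with $\mu$ large. Evaluation at a minimum point of $\varphi_1$ gives $\mu\ge\min a_{11}$. Hence $\lambda^*:=\lambda_p'(T)$ is finite.

If $\lambda>\mu$, $u\in\cX_1$ and $(\lambda-T)u\ge0$, then $u\ge0$. Otherwise, for some $\theta>0$, the function $w=u+\theta\varphi$ would be nonnegative with a zero in some component. Since $(\lambda-T)w\ge\theta(\lambda-\mu)\varphi\gg0$, this would contradict \eqref{E:strict}.

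For $\lambda>0$, the operator $\lambda+\tau\partial_t$ has the inverse $f\mapsto\int_0^\infty e^{-\lambda\xi}f(x,t-\tau\xi)\,d\xi$, of norm $1/\lambda$. As $T+\tau\partial_t$ is bounded, $R=(\lambda-T)^{-1}$ exists for all large $\lambda$. By the preceding paragraph, $R$ is positive and $R\varphi\le\varphi/(\lambda-\mu)$. Use the equivalent norm $\|f\|_\varphi=\max_{i,x,t}|f_i|/\varphi_i$. Applying $R$ to the inequalities $\re(\omega f)\le\|f\|_\varphi\,\varphi$, where $\omega\in\mathbb C$ and $|\omega|=1$, we get $\|R\|_\varphi\le1/(\lambda-\mu)$. By the Neumann series, $\rho(T)$ contains the disc $|z-\lambda|<\lambda-\mu$. As $\lambda\to\infty$, these discs exhaust the half-plane $\re z>\mu$.

Taking $\mu$ close to $\lambda^*$, we conclude that $s(T)\le\lambda^*$ and that $(\lambda-T)^{-1}$ is positive for every $\lambda>\lambda^*$. For such $\lambda$, put $u=(\lambda-T)^{-1}\one$. Then $u\gg0$ by \eqref{E:strict}, and
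\begin{equation*}
Tu=\lambda u-\one\le\bigl(\lambda-\|u\|^{-1}\bigr)u .
\end{equation*}
The definition of $\lambda^*$ gives $\|u\|\ge(\lambda-\lambda^*)^{-1}$. So the resolvent is unbounded as $\lambda\downarrow\lambda^*$, whence $\lambda^*\in\sigma(T)$ and $s(T)=\lambda^*$.
\end{proof}

\begin{lemma}\label{L:N}
$\max_{\bar\Omega}\lambda_A=s(\cN)\le s(\cL)$.
\end{lemma}

\begin{proof}
The inequality follows from Lemma \ref{L:bound}, because $\cN\varphi\le\cL\varphi$ for $\varphi\ge0$. By variation of constants, $(\lambda-\cN)u=f$ means that
\begin{equation}\label{E:voc}
u(x,t)=\Phi_\lambda(x;t,0)u(x,0)+\frac1\tau\int_0^t\Phi_\lambda(x;t,\xi)f(x,\xi)\,d\xi,\quad u(x,1)=u(x,0).
\end{equation}
If $\lambda>\max\lambda_A$, then $(I-Q_\lambda(x))^{-1}$ exists by \eqref{E:rQ} and is continuous in $x$. So \eqref{E:voc} has a unique solution in $\cX_1$ for each $f\in\cX$, and $\lambda\in\rho(\cN)$. Since $s(\cN)\in\sigma(\cN)$, we get $s(\cN)\le\max\lambda_A$.

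If $\varphi\gg0$ and $\cN\varphi\le\mu\varphi$, then \eqref{E:voc} gives $Q_\mu(x)\varphi(x,0)\le\varphi(x,0)$. The powers of the nonnegative matrix $Q_\mu(x)$ are therefore bounded, and $\lambda_A(x)\le\mu$. Thus $\max\lambda_A\le\lambda_p'(\cN)=s(\cN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $s=s(\cL)$. There are four steps.

\textbf{Step 1.} \emph{Condition {\rm(i)} implies that $s$ is the principal eigenvalue.}

The functions $u=(s-\cN)^{-1}f$ with $\|f\|\le1$ are uniformly bounded, and so are their time derivatives, since $\tau u_t=f+(A-s)u$. The kernels $d_{ij}(x,t)k_j(x,y,t)$ are uniformly continuous on $\bar\Omega\times\bar\Omega\times\R$, so the functions $\cM u$ are equicontinuous. Take a finite continuous partition of unity $\{\chi_n\}$ on $\bar\Omega\times(\R/\mathbb Z)$ and points $p_n\in\operatorname{supp}\chi_n$, and set
\begin{equation*}
Fu=\sum_n\chi_n\,(\cM u)(p_n).
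\end{equation*}
The operator $F$ is bounded and has a finite-dimensional range $E$. If the supports are small enough, equicontinuity gives $\|(\cM-F)(s-\cN)^{-1}\|<1$. By the Neumann series $s\in\rho(\cL-F)$, so $G(z)=(z-\cL+F)^{-1}$ is holomorphic in a disc about $s$.

For $z$ in this disc, the substitution $v=Fu$ turns $(z-\cL)u=f$ into the equivalent system
\begin{equation}\label{E:reduce}
u=G(z)(f+v),\qquad v-FG(z)v=FG(z)f,\qquad v\in E .
\end{equation}
The equation for $v$ is a finite linear system. Consequently
\begin{equation}\label{E:det}
z\in\sigma(\cL)\quad\Longleftrightarrow\quad \Delta(z):=\det\bigl((I-FG(z))|_E\bigr)=0 .
\end{equation}
The function $\Delta$ is holomorphic and does not vanish for real $z>s$, so its zeros are isolated. Hence $s$ is isolated in $\sigma(\cL)$.

By \eqref{E:reduce} and Cramer's rule, $u(z)=(z-\cL)^{-1}\one$ is meromorphic near $s$. By Lemma \ref{L:bound}, $u(\lambda)$ is nonnegative and unbounded as $\lambda\downarrow s$. It thus has a pole at $s$, of some order $m\ge1$, and
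\begin{equation*}
\varphi:=\lim_{\lambda\downarrow s}(\lambda-s)^mu(\lambda)\in\cX^+\setminus\{0\}.
\end{equation*}
Multiply $\cL u(\lambda)=\lambda u(\lambda)-\one$ by $(\lambda-s)^m$ and let $\lambda\downarrow s$. Since $\cL$ is closed, $\varphi\in\cX_1$ and $\cL\varphi=s\varphi$.

\textbf{Step 2.} \emph{Condition {\rm(ii)} implies {\rm(i)}.}

By Lemmas \ref{L:bound} and \ref{L:N}, $\alpha>s(\cN)$ and $\psi=(\alpha-\cN)^{-1}\phi\in\cX_1^+\setminus\{0\}$. Moreover $(\alpha-\cL)\psi=\phi-\cM\psi\le0$. If $\alpha>s$, the positivity of $(\alpha-\cL)^{-1}$ would give $\psi\le0$. Hence $s\ge\alpha>s(\cN)$.

\textbf{Step 3.} \emph{Under $(\tilde{\mathrm H}2)$, $\varphi\gg0$ and $s$ is algebraically simple.}

We claim that if $w\in\cX_1^+$ and $\cL w\le sw$, then $w\gg0$ or $w=0$. Suppose that some component of $w$ vanishes at $(x_0,t_0)$. At any zero $p$ of any component $w_i$ we have $(\cL w)_i(p)\le0$, so every term in \eqref{E:touch} vanishes. In particular $\cP_i[w_i](p)=0$, and (H3) shows that the zero set of $w_i(\cdot,t_0)$ is open in $\bar\Omega$. By connectedness, each $w_i(\cdot,t_0)$ is either identically zero or everywhere positive. If $i$ is of the first kind and $j$ of the second, the vanishing of the terms in \eqref{E:touch} forces $d_{ij}(x_0,t_0)=a_{ij}(x_0,t_0)=0$. By irreducibility there is no index of the second kind, that is, $w(\cdot,t_0)=0$. Finally, $\partial_tw\ge-Cw$ for a constant $C$, so $e^{Ct}w$ is nondecreasing in $t$. Thus $w=0$ for $t\le t_0$, and periodicity proves the claim.

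The claim gives $\varphi\gg0$. Now let $v\in\cX_1$ and $(\cL-s)v=c\varphi$ with $c\in\R$. Changing the sign of $v$, we may assume $c\ge0$. With $\theta=\max_{i,x,t}v_i/\varphi_i$, the function $w=\theta\varphi-v$ is nonnegative, has a zero in some component, and satisfies $\cL w\le sw$. By the claim, $v=\theta\varphi$. The case $c=0$ shows that $\varphi$ spans $\ker(\cL-s)$, and the general case then shows that it spans $\ker(\cL-s)^2$. Real and imaginary parts can be treated separately, so $s$ is algebraically simple.

\textbf{Step 4.} \emph{The converse.}

Let $\cL u=\lambda u$ with $u\gg0$. Then $\lambda$ is real and $\lambda\le s=\lambda_p'(\cL)\le\lambda$. By (H1) and (H3), $\cM u\ge\varepsilon u$ for some $\varepsilon>0$. Hence $\cN u\le(s-\varepsilon)u$, and Lemma \ref{L:bound} gives $s(\cN)\le s-\varepsilon$, which is (i). In view of Lemma \ref{L:N}, (ii) holds, with equality, for $\alpha=s$ and $\phi=\cM u=(s-\cN)u$.
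\end{proof}

For the nonintegrability criterion we use a trace argument. It was given for autonomous systems by Wang and Zhang \cite[Proposition 2.1]{WZ2}; here it is applied to the matrices $Q_\lambda(x)$.

\begin{proof}[Proof of Theorem \ref{T:int}]
Put $s=s(\cL)$. We show that $(s-\lambda_A)^{-1}\in L^1(\Omega)$ in all cases. The hypothesis then excludes $s=\max\lambda_A$, and Lemma \ref{L:N} and Theorem \ref{T:main} finish the proof.

By compactness, there are $c_0>0$ and finitely many nonempty open sets $U\subset\Omega$ covering $\Omega$ such that $d_{ii}(x,t)k_i(x,y,t)\ge c_0$ for $x,y\in U$ and all $i,t$. Fix one such $U$. For $s<\lambda<s+1$, Lemma \ref{L:bound} provides $\varphi\gg0$ with $(\lambda-\cN)\varphi\ge\cM\varphi$. By \eqref{E:Phi}, $\Phi_\lambda(x;t,\xi)\ge c_1I$ for $0\le\xi\le t\le1$, with $c_1>0$ independent of $\lambda$. Formula \eqref{E:voc} gives first $\varphi(y,t)\ge c_1\varphi(y,0)$ for $0\le t\le1$, and then, at $t=1$,
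\begin{equation*}
(I-Q_\lambda(x))\varphi(x,0)\ge c\int_U\varphi(y,0)\,dy\quad\text{for }x\in U,\qquad c=c_0c_1^2/\tau .
\end{equation*}
Since $r(Q_\lambda)<1$, we have $(I-Q_\lambda)^{-1}=\sum_{n\ge0}Q_\lambda^n\ge0$. Therefore
\begin{equation*}
\varphi_i(x,0)\ge c\,\bigl[(I-Q_\lambda(x))^{-1}\bigr]_{ii}\int_U\varphi_i(y,0)\,dy .
\end{equation*}
Integrating over $U$, cancelling and summing over $i$, we obtain $\int_U\tr(I-Q_\lambda)^{-1}dx\le l/c$. Every eigenvalue $q$ of $Q_\lambda(x)$ satisfies $\re(1-q)^{-1}>0$, and the number \eqref{E:rQ} is one of them. Hence
\begin{equation*}
\tr(I-Q_\lambda(x))^{-1}\ge\frac1{1-e^{(\lambda_A(x)-\lambda)/\tau}}\ge\frac{\tau}{\lambda-\lambda_A(x)} .
\end{equation*}
Monotone convergence as $\lambda\downarrow s$ yields $\int_U(s-\lambda_A)^{-1}dx\le l/(c\tau)$.
\end{proof}

\subsection{Approximation of the principal spectrum point}

We begin with continuity in $A$. The division into two cases follows \cite[Section 2]{WZ1}, with the determinant \eqref{E:det} in place of the perturbation theory of isolated eigenvalues.

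\begin{lemma}\label{L:cont}
If the matrices $A_k$ satisfy {\rm(H2)} and $A_k\to A$ uniformly, then $s(\cL(A_k))\to s(\cL(A))$.
\end{lemma}

\begin{proof}
Write $s_k=s(\cL(A_k))$ and $s=s(\cL(A))$. If $\varphi\gg0$ and $\cL(A)\varphi\le\mu\varphi$, then $\cL(A_k)\varphi\le(\mu+o(1))\varphi$. So $\limsup s_k\le s$ by Lemma \ref{L:bound}.

If $s=\max\lambda_A$, Lemma \ref{L:N} gives $s_k\ge\max\lambda_{A_k}\to s$. Otherwise (i) holds, and we keep $F$, $E$, $G$ and $\Delta$ from Step 1 above. By the Neumann series, $(z-\cL(A_k)+F)^{-1}$ exists for large $k$ on a fixed small disc about $s$ and converges there uniformly to $G(z)$. The corresponding determinants $\Delta_k$ thus converge uniformly to $\Delta$. Since $s$ is an isolated zero of $\Delta$, Hurwitz's theorem gives zeros $z_k$ of $\Delta_k$ with $z_k\to s$. By \eqref{E:det} for $\cL(A_k)$, we have $s_k\ge\re z_k\to s$.
\end{proof}

As in \cite{RS,WZ1,WLSV}, we now flatten $\lambda_A$ near its maximum. The smooth truncation of the off-diagonal entries is taken from \cite{WLSV}. To keep the coefficients smooth, we first make them locally independent of $x$.

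\begin{proof}[Proof of Theorem \ref{T:approx}]
Let $x_0\in\bar\Omega$ maximize $\lambda_A$, and let $\varepsilon=1/k$. All cut-off functions below are smooth with values in $[0,1]$. By the Stone--Weierstrass theorem there is a smooth matrix $C$, $1$-periodic in $t$, whose entries are within $\varepsilon/2$ of those of $A$. Put
\begin{equation*}
B(x,t)=(1-\eta(x))C(x,t)+\eta(x)C(x_0,t),
\end{equation*}
where the cut-off $\eta$ equals $1$ on a ball $V$ about $x_0$ and has support so small that $|b_{ij}-a_{ij}|\le\varepsilon$. Let $g(\xi)=\xi h(\xi)$, where the cut-off $h$ equals $0$ for $\xi\le0$ and $1$ for $\xi\ge\varepsilon$. Then $(\xi-\varepsilon)_+\le g(\xi)\le\xi_+$. Define
\begin{equation*}
(B_+)_{ij}=b_{ij}+\varepsilon,\qquad (B_-)_{ii}=b_{ii}-\varepsilon,\qquad (B_-)_{ij}=g(b_{ij}-\varepsilon)\ \ (i\ne j).
\end{equation*}
These matrices are smooth, satisfy (H2), and do not depend on $x$ in $V$. Moreover $B_-\le A\le B_+$, and their entries are within $3\varepsilon$ of those of $A$. By the choice of $x_0$,
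\begin{equation*}
0\le\delta_\pm:=\max_{\bar\Omega}\lambda_{B_\pm}-\lambda_{B_\pm}(x_0)\to0\quad\text{as }k\to\infty .
\end{equation*}

Take a cut-off $\zeta$ supported in $V$ and equal to $1$ near $x_0$, and set
\begin{equation*}
A^k_+=B_++\delta_+\zeta I,\qquad A^k_-=B_-+\delta_-(\zeta-1)I .
\end{equation*}
These matrices are smooth and satisfy (H2), $A^k_-\le A\le A^k_+$, and $A^k_\pm\to A$ uniformly. Up to an additive constant, $\lambda_{A^k_\pm}$ equals $\lambda_{B_\pm}+\delta_\pm\zeta$. Since $\lambda_{B_\pm}$ is constant on $V\cap\bar\Omega$, this function is at most $\max\lambda_{B_\pm}$, with equality near $x_0$. Thus $\lambda_{A^k_\pm}$ equals its maximum on a nonempty open subset of $\Omega$, and Theorem \ref{T:int} applies to $\cL(A^k_\pm)$.

The number $s(\cL(A))=\lambda_p'(\cL(A))$ is nondecreasing in $A$ by the definition of $\lambda_p'$, which gives the two inequalities. The limit follows from Lemma \ref{L:cont}.
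\end{proof}

\begin{remark}
The matrices $A^k_\pm$ do not depend on $D$ or on the kernels. Unlike the construction in \cite{WLSV}, this one does not require $\lambda_B$ to be smooth when $B$ is smooth. That property can fail for reducible matrices: $B=\operatorname{diag}(x_1,-x_1)$ has $\lambda_B=|x_1|$.
\end{remark}

\subsection{Properties of the principal spectrum point}

It remains to compare $s(\cL)$ with $\lambda_p(\cL)$.

\begin{proof}[Proof of Theorem \ref{T:var}]
Lemma \ref{L:bound} gives $s(\cL)=\lambda_p'(\cL)$. If $\varphi\gg0$ and $\cL\varphi\ge\mu\varphi$, then $\mu\le s(\cL)$, since otherwise the positivity of $(\mu-\cL)^{-1}$ would give $\varphi\le0$. Thus $\lambda_p(\cL)\le s(\cL)$.

For large $k$, the pair $D$, $A^k_-$ satisfies $(\tilde{\mathrm H}2)$. This is clear if $D$ is irreducible. If $A$ is irreducible, it holds because $\sum_{i\in\mathbb I,\,j\notin\mathbb I}a_{ij}$ has a positive minimum for each nonempty proper index set $\mathbb I$. By the preceding proof and Theorem \ref{T:int}, $\cL(A^k_-)$ also satisfies (i). So it has a principal eigenfunction $\varphi_k\gg0$, and
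\begin{equation*}
\cL\varphi_k\ge\cL(A^k_-)\varphi_k=s(\cL(A^k_-))\varphi_k .
\end{equation*}
Hence $\lambda_p(\cL)\ge s(\cL(A^k_-))\to s(\cL)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACK} W. Arendt, P. R. Chernoff and T. Kato, A generalization of dissipativity and positive semigroups, \emph{J. Operator Theory} 8 (1982), 167--180.

\bibitem{BS} X. Bao and W. Shen, Criteria for the existence of principal eigenvalues of time periodic cooperative linear systems with nonlocal dispersal, \emph{Proc. Amer. Math. Soc.} 145 (2017), 2881--2894.

\bibitem{Bu} R. B\"urger, Perturbations of positive semigroups and applications to population genetics, \emph{Math. Z.} 197 (1988), 259--272.

\bibitem{Co} J. Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, \emph{J. Differential Equations} 249 (2010), 2921--2953.

\bibitem{FLRX} Y.-X. Feng, W.-T. Li, S. Ruan and M.-Z. Xin, Principal spectral theory of time-periodic nonlocal dispersal cooperative systems and applications, \emph{SIAM J. Math. Anal.} 56 (2024).

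\bibitem{Kar} S. Karlin, Positive operators, \emph{J. Math. Mech.} 8 (1959), 907--937.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{LCW} F. Li, J. Coville and X. Wang, On eigenvalue problems arising from nonlocal diffusion models, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 879--903.

\bibitem{LZZ} X. Liang, L. Zhang and X.-Q. Zhao, The principal eigenvalue for periodic nonlocal dispersal systems with time delay, \emph{J. Differential Equations} 266 (2019), 2100--2124.

\bibitem{Na} R. Nagel (ed.), \emph{One-parameter Semigroups of Positive Operators}, Lecture Notes in Math. 1184, Springer, Berlin, 1986.

\bibitem{Nu} R. D. Nussbaum, Eigenvectors of nonlinear positive operators and the linear Krein--Rutman theorem, in \emph{Fixed Point Theory}, Lecture Notes in Math. 886, Springer, Berlin, 1981, 309--330.

\bibitem{RS} N. Rawal and W. Shen, Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications, \emph{J. Dynam. Differential Equations} 24 (2012), 927--954.

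\bibitem{ReS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised ed., Academic Press, New York, 1980.

\bibitem{SWZ} Y.-H. Su, X. Wang and T. Zhang, Principal spectral theory and variational characterizations for cooperative systems with nonlocal and coupled diffusion, \emph{J. Differential Equations} 369 (2023), 94--114.

\bibitem{Th1} H. R. Thieme, Remarks on resolvent positive operators and their perturbation, \emph{Discrete Contin. Dyn. Syst.} 4 (1998), 73--90.

\bibitem{Th2} H. R. Thieme, Spectral bound and reproduction number for infinite-dimensional population structure and time heterogeneity, \emph{SIAM J. Appl. Math.} 70 (2009), 188--211.

\bibitem{WZ1} M. Wang and L. Zhang, Generalized principal eigenvalue of time-periodic cooperative nonlocal dispersal systems and applications, arXiv:2502.10936 (2025).

\bibitem{WZ2} M. Wang and L. Zhang, Spectral bounds of cooperative nonlocal dispersal systems: monotonicity, domain limits, and applications, arXiv:2611.33573 (2026).

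\bibitem{WLSV} H. Wu, W.-T. Li, J.-W. Sun and H.-H. Vo, Principal spectral theory and asymptotic analysis for time-periodic cooperative systems with temporally nonlocal dispersal, arXiv:2602.09436 (2026).

\end{thebibliography}
\end{document}
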